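\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Lip}{Lip}

\title{Path-dependent Hamilton--Jacobi equations:\\
A short proof of uniqueness for viscosity solutions\\
via a soft maximum penalty}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short, self-contained proof of Gomoyunov's comparison and uniqueness theorems for path-dependent Hamilton--Jacobi equations with coinvariant derivatives, where viscosity solutions are tested on compact sets of paths.
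We double the variables and penalize by the logarithm of an exponential integral of the squared distance between two stopped paths.
The required properties of this penalty follow from one integral estimate and one Taylor expansion.
The argument also removes two hypotheses.
The paths in the compact sets need not be Lipschitz continuous, and, for solutions satisfying a local Lipschitz condition, continuity of the Hamiltonian is enough.

\medskip\noindent
\emph{Keywords:} path-dependent Hamilton--Jacobi equation, coinvariant derivatives, viscosity solution, comparison principle, soft maximum.

\noindent
\emph{2020 MSC:} 35R15, 35F21, 35D40.
\end{abstract}

\section{Introduction}

This paper concerns uniqueness of viscosity solutions, in the spirit of Crandall and Lions \cite{CL}, for Hamilton--Jacobi equations whose state variable is a continuous path.
Such equations describe value functionals of control problems and differential games with delay; see the survey \cite{GL}.
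We use the notion of solution in which extrema are taken over compact sets of paths.
It goes back to Soner \cite{Soner} and, for path-dependent equations, to Lukoyanov \cite{L07,L10}.

The natural assumption on the Hamiltonian is Lipschitz continuity with respect to the supremum norm of the path.
The difficulty is that the square of this norm is not smooth, so it cannot serve as a penalty when the variables are doubled.
Lukoyanov \cite{L10} worked under a stronger Lipschitz condition, involving an integral norm and finitely many values of the path.
Zhou \cite{Zhou} found a smooth functional equivalent to the squared supremum norm and applied it to Lipschitz solutions of Bellman equations.
Gomoyunov \cite{G} extended Zhou's functional to pairs of paths stopped at different times.
With it he proved two comparison theorems for general Hamiltonians, one for continuous solutions and one for locally Lipschitz solutions.
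To our knowledge, his is the only previous proof in this generality.
Its longest part is the construction and differentiation of the penalty.

We prove both theorems without that construction.
Our penalty is
\[
    \frac1k \ln\biggl(\frac{1}{T+h}\int_{-h}^{T} e^{k\|w(\xi)\|^2}\,\rd\xi\biggr),
\]
where $w$ is the difference of the two stopped paths.
This expression is smooth, and it tends to $\|w\|_\infty^2$ uniformly on compact sets as $k\to\infty$.
Moreover, its gradient is bounded by $2\|w\|_\infty$ for every $k$.
We may therefore choose $k$ as large as we like after the penalization parameter is fixed, and the finite-dimensional argument goes through.

The ingredients are familiar.
The formula above is the integral form of the soft maximum, or log-sum-exp function, known from Laplace's method and from nonsmooth optimization \cite{Nesterov}.
Integral penalties for path-dependent equations occur in \cite{L07,L10} and in the work of Ren, Touzi, and Zhang \cite{RTZ}.
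The doubling scheme is classical \cite{CL,CIL}.
As in \cite{G}, we penalize time with a separate parameter, and our gradient bound for Lipschitz solutions repeats the argument of \cite[Section~5]{G}.
The new point is to use a smoothing of the supremum norm whose accuracy varies with the penalization parameter.
No result from these papers is needed in the proofs.

Section~\ref{s:HJ} fixes the definitions.
Section~\ref{s:main} states the theorems and relates them to earlier work.
Section~\ref{s:penalty} contains the only lemma, and Section~\ref{s:proofs} proves the comparison theorems.

\section{Path-dependent Hamilton--Jacobi equation and viscosity solutions}
\label{s:HJ}

The setting is that of \cite{G}.
Fix $n\in\mathbb{N}$, $T>0$, and $h\ge0$.
We write $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the Euclidean norm and inner product, and $B(R):=\{s\in\R^n:\|s\|\le R\}$.
The space $C:=C([-h,T],\R^n)$ carries the supremum norm $\|\cdot\|_\infty$.
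For $x\in C$ and $t\in[0,T]$, the stopped path $x_{\wedge t}\in C$ is given by $x_{\wedge t}(\xi):=x(\min\{\xi,t\})$.
The map $(t,x)\mapsto x_{\wedge t}$ is continuous, because $x$ is uniformly continuous and
$\|x_{\wedge t}-y_{\wedge\tau}\|_\infty\le\|x_{\wedge t}-x_{\wedge\tau}\|_\infty+\|x-y\|_\infty$.

We call $D\subset C$ \emph{admissible} if it is non-empty and compact, and $x_{\wedge t}\in D$ whenever $x\in D$ and $t\in[0,T]$.
A functional $\varphi$ on $[0,T]\times D$ or on $[0,T]\times C$ is \emph{non-anticipative} if $\varphi(t,x)=\varphi(t,x_{\wedge t})$ throughout its domain.

Let $\Lip(t,x)$ consist of the paths $z\in C$ that agree with $x$ on $[-h,t]$ and are Lipschitz continuous on $[t,T]$.
A continuous functional $\psi\colon[0,T]\times C\to\R$ is \emph{$ci$-smooth} (coinvariantly smooth) if there are continuous maps $\partial_t\psi\colon[0,T)\times C\to\R$ and $\nabla\psi\colon[0,T)\times C\to\R^n$ such that
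\begin{equation}\label{ci}
    \psi(t+\theta,z)-\psi(t,x)
    =\partial_t\psi(t,x)\,\theta+\langle\nabla\psi(t,x),z(t+\theta)-x(t)\rangle+o(\theta)
\end{equation}
as $\theta\to0^+$, for all $(t,x)\in[0,T)\times C$ and $z\in\Lip(t,x)$.

Given $H\colon[0,T]\times C\times\R^n\to\R$, we study the equation
\begin{equation}\label{HJ}
    \partial_t\varphi(t,x)+H\bigl(t,x,\nabla\varphi(t,x)\bigr)=0,
    \qquad (t,x)\in[0,T)\times C.
\end{equation}

\begin{definition}
Let $D$ be admissible, and let $\varphi\colon[0,T]\times D\to\R$ be continuous and non-anticipative.
Then $\varphi$ is a \emph{viscosity $D$-subsolution} of \eqref{HJ} if
\[
    \partial_t\psi(t,x)+H\bigl(t,x,\nabla\psi(t,x)\bigr)\ge0
\]
whenever $\psi$ is $ci$-smooth and $\varphi-\psi$ attains its maximum over $[0,T]\times D$ at a point $(t,x)$ with $t<T$.
It is a \emph{viscosity $D$-supersolution} if the same holds with ``minimum'' and ``$\le0$''.
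It is a \emph{viscosity $D$-solution} if it has both properties.
\end{definition}

\begin{definition}\label{d:global}
Let $\{D_p\}_{p\in P}$ be a family of admissible sets whose union is dense in $C$.
A continuous non-anticipative functional on $[0,T]\times C$ is a \emph{viscosity $\{D_p\}$-subsolution} of \eqref{HJ} if its restriction to each $[0,T]\times D_p$ is a viscosity $D_p$-subsolution.
Supersolutions and solutions are defined in the same way.
\end{definition}

\section{Main results}
\label{s:main}

\subsection{Local results}

For an admissible set $D$, consider the following conditions.
\begin{itemize}
    \item[$(A.1)$] The restriction of $H$ to $[0,T]\times D\times\R^n$ is continuous.
    \item[$(A.2)$] For some $L_{H,D}>0$ and all $t\in[0,T]$, $x,y\in D$, $s\in\R^n$,
    \[
        |H(t,x,s)-H(t,y,s)|\le L_{H,D}(1+\|s\|)\,\|x_{\wedge t}-y_{\wedge t}\|_\infty .
    \]
\end{itemize}

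\begin{theorem}\label{t:1}
Let $D$ be admissible, and assume $(A.1)$ and $(A.2)$.
Let $\varphi_1$ be a viscosity $D$-subsolution and $\varphi_2$ a viscosity $D$-supersolution of \eqref{HJ}.
If $\varphi_1(T,\cdot)\le\varphi_2(T,\cdot)$ on $D$, then $\varphi_1\le\varphi_2$ on $[0,T]\times D$.
\end{theorem}

For the second theorem, let $z_{t,x,v}$ be the path equal to $x$ on $[-h,t]$ and to $x(t)+(\xi-t)v$ at $\xi\in[t,T]$.
Suppose that
\begin{equation}\label{ext}
    z_{t,x,v}\in D\qquad\text{for all }(t,x)\in[0,T)\times D,\ v\in B(1).
\end{equation}
For a functional $\varphi$ on $[0,T]\times D$, put
\[
    L_{\varphi,D}:=\sup\frac{|\varphi(t+\theta,z_{t,x,v})-\varphi(t,x)|}{\theta},
\]
where the supremum is over $(t,x)\in[0,T)\times D$, $v\in B(1)$, and $\theta\in(0,T-t]$.

\begin{theorem}\label{t:2}
Let $D$ be admissible, and assume \eqref{ext} and $(A.1)$.
Let $\varphi_1$ be a viscosity $D$-subsolution and $\varphi_2$ a viscosity $D$-supersolution of \eqref{HJ}, with $L_{\varphi_1,D}$ and $L_{\varphi_2,D}$ finite.
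If $\varphi_1(T,\cdot)\le\varphi_2(T,\cdot)$ on $D$, then $\varphi_1\le\varphi_2$ on $[0,T]\times D$.
\end{theorem}

Both theorems are proved in Section~\ref{s:proofs}.
Applying them to two solutions in both orders gives uniqueness.

\begin{theorem}\label{t:3}
Let $D$ be admissible, assume $(A.1)$, and let $\sigma\colon D\to\R$.
\begin{itemize}
    \item[\rm(i)] Under $(A.2)$, at most one viscosity $D$-solution $\varphi$ satisfies $\varphi(T,\cdot)=\sigma$.
    \item[\rm(ii)] Under \eqref{ext}, at most one viscosity $D$-solution $\varphi$ satisfies $\varphi(T,\cdot)=\sigma$ and $L_{\varphi,D}<\infty$.
\end{itemize}
\end{theorem}

\subsection{Global results}

Let $\{D_p\}_{p\in P}$ be a family as in Definition~\ref{d:global}.

\begin{theorem}\label{t:4}
Assume $(A.1)$ for every $D_p$.
Let $\varphi_1$ be a viscosity $\{D_p\}$-subsolution and $\varphi_2$ a viscosity $\{D_p\}$-supersolution of \eqref{HJ}, with $\varphi_1(T,\cdot)\le\varphi_2(T,\cdot)$ on $\bigcup_pD_p$.
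Suppose that either
\begin{itemize}
    \item[\rm(i)] $(A.2)$ holds for every $D_p$, or
    \item[\rm(ii)] every $D_p$ satisfies \eqref{ext}, and $L_{\varphi_1,D_p}$, $L_{\varphi_2,D_p}$ are finite for all $p$.
\end{itemize}
Then $\varphi_1\le\varphi_2$ on $[0,T]\times C$.
\end{theorem}

Indeed, Theorem~\ref{t:1} or Theorem~\ref{t:2} gives the inequality on each $[0,T]\times D_p$.
It extends to $[0,T]\times C$ by density and continuity.
Comparing two solutions in both orders, we obtain the following.

\begin{theorem}\label{t:5}
Assume $(A.1)$ for every $D_p$, and let $\sigma\colon C\to\R$.
\begin{itemize}
    \item[\rm(i)] If $(A.2)$ holds for every $D_p$, at most one viscosity $\{D_p\}$-solution $\varphi$ satisfies $\varphi(T,\cdot)=\sigma$.
    \item[\rm(ii)] If every $D_p$ satisfies \eqref{ext}, at most one viscosity $\{D_p\}$-solution $\varphi$ satisfies $\varphi(T,\cdot)=\sigma$ and $L_{\varphi,D_p}<\infty$ for all $p$.
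\end{itemize}
\end{theorem}

\subsection{Remarks}

\begin{remark}
These statements contain \cite[Theorems~3.1--3.8]{G}.
(The terminal condition is implicit in the uniqueness statements there. It is needed because constants can be added to solutions.)
Two hypotheses of \cite{G} have been dropped.
First, that paper requires the paths in $D$ to have a common Lipschitz constant on $[0,T]$, and this constant enters its penalty.
Second, its version of Theorem~\ref{t:2} also assumes that $H$ is Lipschitz continuous in the stopped path, uniformly for bounded $s$ (condition $(A.3)$ there).
For the relation to the earlier theorems of Lukoyanov, Kaise, Zhou, and Hern\'andez-Hern\'andez and Kaise, see \cite[Section~3.3]{G}.
\end{remark}

\begin{remark}
The penalty in \cite[Section~4]{G} is a single functional that dominates $\|x_{\wedge t}-y_{\wedge\tau}\|_\infty^2$ on $D$ and whose derivatives in $(t,x)$ and in $(\tau,y)$ are exactly opposite.
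It is built from nonsmooth maxima, and its differentiability is checked in cases, according to the order of $t$ and $\tau$ and to which term of a maximum is active.
We relax both requirements.
Our penalty dominates the squared norm only up to a small error, and its two gradients need to be opposite only when $t=\tau$.
This is why an elementary smooth formula suffices.
\end{remark}

\begin{remark}
The closest precursor of our penalty that we know is the $L^p$ distance between stopped paths in \cite{RTZ}, used for second-order equations and a different notion of solution.
Its convergence to the uniform distance as $p\to\infty$ is noted there.
However, $p$ stays fixed in their comparison theorem, which assumes uniform continuity of the equation and the solutions in the $L^p$ distance.
For first-order comparison under a uniform continuity condition in the supremum norm, see also \cite[Section~8]{ETZ}.
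As explained in \cite[Section~1]{Zhou}, that condition does not cover general Bellman Hamiltonians with path-dependent dynamics.
\end{remark}

\section{Penalty functional}
\label{s:penalty}

For $k\in\mathbb{N}$, $w\in C$, and $t\in[0,T]$, put $I_k(w):=\int_{-h}^{T}e^{k\|w(\xi)\|^2}\,\rd\xi$ and
\[
    V_k(w):=\frac1k\ln\frac{I_k(w)}{T+h},
    \qquad
    Q_k(t,w):=\frac{2}{I_k(w)}\int_t^T e^{k\|w(\xi)\|^2}\,w(\xi)\,\rd\xi .
\]
The maps $V_k$ and $Q_k$ are continuous, $V_k$ is even, $Q_k$ is odd in $w$, and
\begin{equation}\label{basic}
    V_k(0)=0,\qquad \|Q_k(t,w)\|\le2\|w\|_\infty .
\end{equation}

\begin{lemma}\label{l}
{\rm(i)} For every compact $K\subset C$ and every $\eta>0$, there is $k$ such that $V_k(w)\ge\|w\|_\infty^2-\eta$ for all $w\in K$.

{\rm(ii)} For every $k$ and every $g\in C$, the functional $\psi(t,x):=V_k(x_{\wedge t}-g)$ is $ci$-smooth, with $\partial_t\psi=0$ and $\nabla\psi(t,x)=Q_k(t,x_{\wedge t}-g)$.
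\end{lemma}

\begin{proof}
(i) The function $(\xi,w)\mapsto\|w(\xi)\|^2$ is uniformly continuous on $[-h,T]\times K$.
So there is $\ell\in(0,T+h]$ such that each $w\in K$ satisfies $\|w(\xi)\|^2\ge\|w\|_\infty^2-\eta/2$ on some subinterval of $[-h,T]$ of length $\ell$.
Integrating over that interval only, we get
\[
    V_k(w)\ge\|w\|_\infty^2-\frac\eta2-\frac1k\ln\frac{T+h}{\ell}.
\]
Any sufficiently large $k$ will do.

(ii) Fix $(t,x)\in[0,T)\times C$ and $z\in\Lip(t,x)$.
For $\theta\in(0,T-t]$, put
\[
    w:=x_{\wedge t}-g,\qquad u:=z_{\wedge(t+\theta)}-x_{\wedge t},\qquad \Delta:=z(t+\theta)-x(t).
\]
Then $u=0$ on $[-h,t]$, $u=\Delta$ on $[t+\theta,T]$, and $\|u\|_\infty=O(\theta)$.
Taylor's formula for the smooth function $e^{k\|\cdot\|^2}$ on a bounded subset of $\R^n$ gives
\begin{align*}
    I_k(w+u)-I_k(w)
    &=2k\int_t^T e^{k\|w(\xi)\|^2}\langle w(\xi),u(\xi)\rangle\,\rd\xi+O(\theta^2)\\
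    &=k\,I_k(w)\,\langle Q_k(t,w),\Delta\rangle+O(\theta^2).
\end{align*}
In the second line we replaced $u$ by $\Delta$ on $[t,t+\theta]$, a change of size $O(\theta)$ on an interval of length $\theta$.
Hence
\[
    \psi(t+\theta,z)-\psi(t,x)=\frac1k\ln\frac{I_k(w+u)}{I_k(w)}=\langle Q_k(t,w),\Delta\rangle+O(\theta^2),
\]
which is \eqref{ci}.
Both $\psi$ and $\nabla\psi$ are compositions of continuous maps.
\end{proof}

\section{Proofs}
\label{s:proofs}

\begin{proof}[Proof of Theorem~\ref{t:1}]
There are four steps, and $(A.2)$ is used only in the last.

\smallskip
\emph{Step 1.}
Suppose that $\varphi_1>\varphi_2$ somewhere.
Choose $\alpha>0$ so small that the functional
\[
    F(t,x,\tau,y):=\varphi_1(t,x)-\varphi_2(\tau,y)-\alpha(T-t)
\]
satisfies
\[
    b:=\max_{(t,x)\in[0,T]\times D}F(t,x,t,x)>0 .
\]
For $\eps>0$, take $k=k(\eps)$ from Lemma~\ref{l}(i) with $K=\{x-y:x,y\in D\}$ and $\eta=\eps^2$.
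For $\delta>0$, the continuous functional
\[
    \Phi(t,x,\tau,y):=F(t,x,\tau,y)-\frac{(t-\tau)^2}{\delta}-\frac{V_k(x_{\wedge t}-y_{\wedge\tau})}{\eps}
\]
attains its maximum over the compact set $([0,T]\times D)^2$ at a point $(\hat t,\hat x,\hat\tau,\hat y)$, which depends on $\eps$ and $\delta$.
Stopping $\hat x$ at $\hat t$ and $\hat y$ at $\hat\tau$ keeps these paths in $D$ and does not change $\Phi$.
So we may assume that $\hat x=\hat x_{\wedge\hat t}$ and $\hat y=\hat y_{\wedge\hat\tau}$.
Since $V_k(0)=0$, the maximum is at least $b$.
By the choice of $k$,
\begin{equation}\label{e1}
    b+\frac{(\hat t-\hat\tau)^2}{\delta}+\frac{\|\hat x-\hat y\|_\infty^2}{\eps}
    \le F(\hat t,\hat x,\hat\tau,\hat y)+\eps .
\end{equation}

\smallskip
\emph{Step 2.}
Fix $\eps$.
As $F$ is bounded, \eqref{e1} shows that $\hat t-\hat\tau\to0$ when $\delta\to0$.
By compactness, along some sequence $\delta\to0$, the points $(\hat t,\hat x,\hat\tau,\hat y)$ converge to a point $(t_\eps,x_\eps,t_\eps,y_\eps)$.
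With $r_\eps:=\|x_\eps-y_\eps\|_\infty$, we obtain
\begin{equation}\label{e2}
    b+\frac{r_\eps^2}{\eps}\le F(t_\eps,x_\eps,t_\eps,y_\eps)+\eps .
\end{equation}
In particular, $r_\eps\to0$ as $\eps\to0$.
From now on, $\eps$ runs through a sequence tending to $0$ along which $(t_\eps,x_\eps,y_\eps)$ converges, necessarily to a point of the form $(t_0,x_0,x_0)$.
By \eqref{e2} and the definition of $b$,
\[
    b+\limsup_{\eps\to0}\frac{r_\eps^2}{\eps}\le F(t_0,x_0,t_0,x_0)\le b .
\]
Thus $F(t_0,x_0,t_0,x_0)=b>0$, whereas $F(T,x_0,T,x_0)\le0$ by the terminal inequality.
We conclude that
\begin{equation}\label{e3}
    r_\eps^2/\eps\to0,\qquad t_0<T .
\end{equation}

\smallskip
\emph{Step 3.}
Fix $\eps$ small enough that $t_\eps<T$, and let $\delta$ run through the sequence chosen for this $\eps$.
Then eventually $\hat t<T$ and $\hat\tau<T$.
By Lemma~\ref{l}(ii), the functionals
\begin{align*}
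    \psi_1(t,x)&:=\alpha(T-t)+\frac{(t-\hat\tau)^2}{\delta}+\frac{V_k(x_{\wedge t}-\hat y)}{\eps},\\
    \psi_2(\tau,y)&:=-\frac{(\hat t-\tau)^2}{\delta}-\frac{V_k(y_{\wedge\tau}-\hat x)}{\eps}
\end{align*}
are $ci$-smooth on $[0,T]\times C$.
Up to additive constants, $\varphi_1-\psi_1$ equals $\Phi(\cdot,\cdot,\hat\tau,\hat y)$, and $\varphi_2-\psi_2$ equals $-\Phi(\hat t,\hat x,\cdot,\cdot)$ because $V_k$ is even.
So the first difference is maximal at $(\hat t,\hat x)$ and the second is minimal at $(\hat\tau,\hat y)$.
Put
\[
    a:=\frac{2(\hat t-\hat\tau)}{\delta},\qquad
    s_1:=\frac{Q_k(\hat t,\hat x-\hat y)}{\eps},\qquad
    s_2:=\frac{Q_k(\hat\tau,\hat x-\hat y)}{\eps}.
\]
The derivatives of $\psi_1$ at $(\hat t,\hat x)$ are $(a-\alpha,s_1)$.
Since $Q_k$ is odd in $w$, those of $\psi_2$ at $(\hat\tau,\hat y)$ are $(a,s_2)$.
The viscosity inequalities therefore read
\[
    a-\alpha+H(\hat t,\hat x,s_1)\ \ge\ 0\ \ge\ a+H(\hat\tau,\hat y,s_2).
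\]
Cancel $a$ and let $\delta\to0$.
As $k$ does not depend on $\delta$, both $s_1$ and $s_2$ tend to $s_\eps:=Q_k(t_\eps,x_\eps-y_\eps)/\eps$.
By $(A.1)$ and \eqref{basic},
\begin{equation}\label{e4}
    \alpha\le H(t_\eps,x_\eps,s_\eps)-H(t_\eps,y_\eps,s_\eps),
    \qquad \|s_\eps\|\le\frac{2r_\eps}{\eps}.
\end{equation}

\smallskip
\emph{Step 4.}
From \eqref{e4}, $(A.2)$, and \eqref{e3},
\[
    \alpha\le L_{H,D}\Bigl(r_\eps+\frac{2r_\eps^2}{\eps}\Bigr)\to0\qquad\text{as }\eps\to0 .
\]
This contradicts $\alpha>0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:2}]
If the conclusion fails, Steps 1--3 above apply unchanged.
In Step~3, take $v\in B(1)$ and $z:=z_{\hat t,\hat x,v}$, which lies in $D$ by \eqref{ext}.
Since $\varphi_1-\psi_1$ is maximal at $(\hat t,\hat x)$,
\[
    \psi_1(\hat t+\theta,z)-\psi_1(\hat t,\hat x)
    \ge\varphi_1(\hat t+\theta,z)-\varphi_1(\hat t,\hat x)
    \ge-L_{\varphi_1,D}\,\theta
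\]
for small $\theta>0$.
Likewise, since $\varphi_2-\psi_2$ is minimal at $(\hat\tau,\hat y)$ and $z_{\hat\tau,\hat y,0}=\hat y$,
\[
    \psi_2(\hat\tau+\theta,\hat y)-\psi_2(\hat\tau,\hat y)
    \le\varphi_2(\hat\tau+\theta,\hat y)-\varphi_2(\hat\tau,\hat y)
    \le L_{\varphi_2,D}\,\theta .
\]
Dividing by $\theta$ and letting $\theta\to0^+$, we get $a-\alpha+\langle s_1,v\rangle\ge-L_{\varphi_1,D}$ and $a\le L_{\varphi_2,D}$.
As $v\in B(1)$ is arbitrary, $\|s_1\|\le R:=L_{\varphi_1,D}+L_{\varphi_2,D}$.
Hence $\|s_\eps\|\le R$, with $R$ independent of $\eps$.

By $(A.1)$, $H$ is uniformly continuous on the compact set $[0,T]\times D\times B(R)$.
Since $r_\eps\to0$, the difference of Hamiltonians in \eqref{e4} tends to $0$.
This again contradicts $\alpha>0$.
\end{proof}

\end{document}
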